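\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hM}{\widehat M}
\newcommand{\hW}{\widehat W}

\title[Efficient and rate-optimal estimation]{Efficient and Rate-Optimal Estimation\\ for Heavy-tailed Sparse Graphs}
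\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the estimation of a possibly unbounded graphon from one sparse graph with $n$ vertices and average degree $d$. The consistent block model estimators of Borgs, Chayes, Cohn, and Ganguly need either exponential time or a hypothesis on the degree distribution. We give a polynomial-time algorithm, with no tuning parameters, that is consistent for every integrable graphon as soon as $d\to\infty$. Apart from an unavoidable truncation term, its $L^1$ error is at most a constant times the error of the best $k$-block model plus $\sqrt{k/d}$, for all $k$ at once. We prove that this rate is minimax optimal.

For square-integrable graphons and blocks of measure at least $\kappa$, we reduce the stochastic term in the oracle inequality for least squares from $(\log(e/\kappa)/(\kappa^2d))^{1/4}$ to $(\kappa d)^{-1/2}$, and we attain the same bound by semidefinite programming. This bound is also optimal. For graphons with a prescribed $L^2$ norm, we determine the minimax rate up to a logarithmic factor over a wide range of parameters.
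\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large networks tend to be sparse and to have very uneven degrees. Unbounded graphons model both features without parametric assumptions. This paper asks how accurately such a model can be learned from one graph, and whether the best accuracy can be reached in polynomial time.

\subsection{Graphons and sparse random graphs}

A \emph{graphon} is a symmetric, integrable function $W\colon\Omega\times\Omega\to[0,\infty)$, where $\Omega$ is a probability space. It is \emph{normalized} if $\|W\|_1=1$. Given a target density $\rho\in(0,1]$, draw $x_1,x_2,\dots$ independently from $\Omega$, and let $Q$ be the $n\times n$ matrix with
\[
Q_{ij}=\min\{1,\rho W(x_i,x_j)\}\quad(i\ne j),\qquad Q_{ii}=0 .
\]
The \emph{$W$-random graph} contains each edge $ij$ independently with probability $Q_{ij}$. We observe only its adjacency matrix $A$. Throughout, $d=n\rho$, and we assume $d\ge1$.

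The latent positions are not identifiable, so errors are measured by
\[
\delta_p(W,W')=\inf_\nu\Bigl(\int|W(x,y)-W'(x',y')|^p\,d\nu(x,x')\,d\nu(y,y')\Bigr)^{1/p},
\]
where $\nu$ ranges over couplings of the two underlying measures. This is a pseudometric \cite{BCCG,Janson}. A \emph{block model} is a graphon on a finite space. Let $\cB_k$ denote the block models with at most $k$ classes, and $\cB_{\ge\kappa}$ those whose classes all have measure at least $\kappa$. The corresponding \emph{oracle errors} are
\[
\eps^{(p)}_k(W)=\inf_{U\in\cB_k}\delta_p(W,U),\qquad
\eps^{(p)}_{\ge\kappa}(W)=\inf_{U\in\cB_{\ge\kappa}}\delta_p(W,U).
\]
The graph depends on $W$ only through $W_\rho=\min\{W,1/\rho\}$, so error bounds must also involve $\tail^{(p)}_\rho(W)=\|W-W_\rho\|_p$. For $W\in L^p$, these three quantities tend to zero as $k\to\infty$, $\kappa\to0$, and $\rho\to0$, respectively.

\subsection{Estimation and previous literature}

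For bounded graphons the theory is well developed. Least squares is consistent \cite{BCS}, and for $k$-block models with bounded entries the minimax rate for $\delta_2^2$ is
\[
\frac{\log k}{d}+\frac{k^2}{nd}+\sqrt{\frac kn},
\]
up to the logarithm in the first term \cite{GLZ,KTV}. Spectral and sum-of-squares methods achieve $k/d$ in place of the first two terms \cite{Xu,KV,CDDHLS}, and there is evidence that efficient algorithms can do little better \cite{LG}.

Borgs, Chayes, Cohn, and Ganguly \cite{BCCG} removed the assumption of boundedness. Their main theorem \cite[Theorem~3.1]{BCCG} says that if $W\in L^2$ is normalized and $\kappa^{-2}\log(e/\kappa)=O(d)$, then the least squares estimator satisfies
\begin{equation}\label{eq:old}
\delta_2\Bigl(\frac1\rho\hW,W\Bigr)=O_p\Biggl(\eps^{(2)}_{\ge\kappa}(W)+\sqrt[4]{\frac{\log(e/\kappa)}{\kappa^2d}}+\sqrt[4]{\frac{\log n}{\kappa n}}+\tail^{(2)}_\rho(W)\Biggr),
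\end{equation}
with a constant depending on $\|W\|_2$. For $W\in L^1$ they proved consistency of a second exhaustive search, in the weaker cut metric. They also analyzed a polynomial-time algorithm, which requires an atomless degree distribution.

\subsection{Goals}

The problem posed in \cite{BCCG} is to find an estimator that (a) has a concise representation, (b) is consistent under integrability conditions alone, (c) allows any density with $d\to\infty$, and (d) runs in polynomial time. Each of the three algorithms there misses one of these requirements. Our first goal is to meet all four. Our second is to find the correct rates.

\subsection{Summary of results}

We use unnormalized matrix norms $|Y|_p=(\sum_{ij}|Y_{ij}|^p)^{1/p}$ and the inner product $\ip YZ=\sum_{ij}Y_{ij}Z_{ij}$. For a partition $\pi$ of $[n]$, let $\Pi_\pi$ be the matrix that averages over the classes of $\pi$, and let $Y_\pi=\Pi_\pi Y\Pi_\pi$. Let $\cA_k$ be the set of symmetric matrices $M$ such that $M=M_\pi$ for some $\pi$ with at most $k$ classes. Define $\cA_{\ge N}$ in the same way, using partitions whose classes have at least $N$ elements. Each algorithm below outputs a non-negative block matrix $\hM$, and $\hW$ denotes $\hM$ viewed as a block model on $[n]$ with the uniform measure.

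\emph{Least squares and its relaxation.} Given $\kappa\in[1/n,1]$, let $N=\lfloor\kappa n\rfloor$. The least squares algorithm of \cite{BCCG} minimizes $|A-M|_2$ over $M\in\cA_{\ge N}$. To relax it, let
\[
\cK_N=\{P: 0\preceq P\preceq I,\ P_{ii}\le 1/N\text{ for all }i\},
\]
and solve the following semidefinite program in symmetric matrices $P,M,S$:
\begin{equation}\label{eq:sdp}
\text{minimize }\ \tr S-2\ip AM\quad\text{subject to}\quad
P\in\cK_N,\quad \begin{pmatrix}P&M\\ M&S\end{pmatrix}\succeq0,\quad \tr S\le n^2 .
\end{equation}
Partition the rows of the optimal $M$ into at most $\lfloor n/N\rfloor$ classes by approximate $k$-means, and output the positive part of $M_\pi$, where $\pi$ is the resulting partition. We call this the \emph{relaxed least squares algorithm}. For both algorithms we prove that
\[
\E\,\delta_2\Bigl(\frac1\rho\hW,W\Bigr)\le C\Biggl(\eps^{(2)}_{\ge\kappa}(W)+\frac1{\sqrt{\kappa d}}+\frac{\|W\|_2}{\sqrt[4]{\kappa n}}+\tail^{(2)}_\rho(W)\Biggr),
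\]
where $C$ is an absolute constant and no relation between $\kappa$ and $d$ is assumed. This improves both stochastic terms in \eqref{eq:old}, and it does so in polynomial time. For exact least squares we prove a further bound, with $\|W\|_2\,\kappa^{-1/2}\log(e/\kappa)$ in place of $1/\kappa$ in the second term. See Theorem~\ref{thm:L2}.

\emph{Minimum distance algorithm.} Our algorithm for integrable graphons uses the convex sets
\begin{align*}
\cP_k&=\Bigl\{P\in[0,1]^{n\times n}:\ \sum_iP_{il}=1\text{ for all }l,\quad \sum_i\max_lP_{il}\le k\Bigr\},\\
\cT_k&=\bigl\{T\in[-1,1]^{n\times n}:\ T_{ij}=\ip{u_i}{v_j}\text{ for vectors with }\|u_i\|^2,\|v_j\|^2\le\sqrt k\bigr\},
\end{align*}
and the norm $|Y|_{(k)}=\max_{T\in\cT_k}\ip YT$. For each $k\in[n]$, find
\begin{equation}\label{eq:md}
\widehat P\in\operatorname*{argmin}_{P\in\cP_k}|A-PA|_{(k)} .
\end{equation}
Partition the rows of $\widehat PA$ into at most $k$ classes by approximate $k$-median in the $\ell_1$ distance, and let $\hM_k=A_\pi$ for the resulting partition $\pi$. Finally, set
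\begin{equation}\label{eq:select}
s_k=600\sqrt k\,\bigl(5\sqrt{n|A|_1}+16n\bigr),\qquad
\Psi(k)=\max_{j\ge k}\bigl(|\hM_j-\hM_k|_1-2s_j\bigr)_++2s_k,
\end{equation}
and output $\hM=\hM_{\hat k}$, where $\hat k$ minimizes $\Psi$. The algorithm runs in polynomial time, and its only input is the graph. For every normalized graphon we prove that
\[
\E\,\delta_1\Bigl(\frac1\rho\hW,W\Bigr)\le C\min_{k\ge1}\Bigl(\eps^{(1)}_k(W)+\sqrt{\frac kd}\Bigr)+\tail^{(1)}_\rho(W).
\]
If $\rho\to0$ and $d\to\infty$, the error tends to zero almost surely and $\hat k=o(d)$. After one truncation of its entries, the output is consistent in $\delta_p$ for every $p<\infty$ such that $W\in L^p$. Thus the algorithm satisfies (a)--(d). See Theorem~\ref{thm:L1}.

\emph{Lower bounds.} Theorem~\ref{thm:lower} shows that the minimax $\delta_1$ risk over normalized $k$-block models with $\rho W\le1$ is of order
\[
\min\bigl\{1,\sqrt{k/d}\bigr\}
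\]
for all $k\ge2$, $d\ge1$, and $\rho\le1/2$. The minimum distance algorithm is therefore optimal for all $k$ simultaneously. Over this class, which allows heavy tails, requiring polynomial time costs only a constant factor.

The same theorem shows that both stochastic terms in our $\delta_2$ bound are needed when $\|W\|_2$ may be as large as $\kappa^{-1/2}$. For smaller values of $\|W\|_2$, our upper and lower bounds on the squared error differ by a factor $\log(e/\kappa)$. We have not closed that gap.

\subsection{Comparison with related results}

Klopp and Verzelen \cite{KV} analyzed polynomial-time estimators of unbounded graphons in the cut metric, and algorithmic regularity lemmas such as \cite{KB} also give cut norm approximations. That metric is weaker than $\delta_1$, and the adjacency matrix itself is consistent for it. Correspondingly, the cut metric bounds of \cite{BCCG,KV} have smaller stochastic terms than is possible for $\delta_1$, and we do not improve them.

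The closest result to our $L^1$ bound is due to Jain and Orlitsky \cite{JO}. They estimate a probability matrix of rank exactly $k$ in polynomial time, with no bound on the degrees, to relative $L^1$ error $O(\sqrt{k/d}\,\log(kd))$. For block models, Theorem~\ref{thm:L1-Q} removes the logarithm, adapts to $k$, and allows arbitrary misspecification in $L^1$. The last property is what we need for general graphons. Our theorem does not cover all matrices of low rank.

The closest result to our $L^2$ bound is due to Chen, Ding, d'Orsi, Hua, Liu, and Steurer \cite{CDDHLS}. They obtain the terms $k/d+\sqrt{k/n}$ for $\delta_2^2$, under privacy constraints, in time $n^{\mathrm{poly}(k)}$. For balanced block models they also give a non-private algorithm that is polynomial in $n$ and $k$. Both bounds depend on $\|W\|_\infty$, whereas our term $1/(\kappa d)$ does not depend on $W$ at all.

Several of our tools are borrowed. Grothendieck's inequality was applied to sparse random graphs in \cite{GV}, and the $\ell_\infty\to\ell_2$ norm in \cite{LLV}. Program \eqref{eq:sdp} is a matrix perspective relaxation in the sense of \cite{BCP}, with a constraint set related to that of \cite{PW}. Program \eqref{eq:md} combines minimum distance estimation \cite{Yat} with self-representation constraints like those in \cite{BRRT}. The rule \eqref{eq:select} is of Goldenshluger--Lepski type \cite{GL}. We have not optimized constants or running times.

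\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools and reduces graphon estimation to matrix estimation. Sections~\ref{sec:L2} and~\ref{sec:L1} treat square-integrable and integrable graphons. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:examples} gives two applications. The concentration bounds are in Appendix~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $X=A-Q$ for the noise, $Y\wedge t$ for the entrywise minimum, and
\[
|Y|_{\infty\to1}=\max_{f,g\in\{\pm1\}^n}f^{\mathsf T}Yg .
\]
Multiplication by $\Pi_\pi$ on either side is a contraction for each norm $|\cdot|_p$. Matrices viewed as graphons satisfy $\delta_p(Y,Z)\le n^{-2/p}|Y-Z|_p$. The oracle errors for matrices are
\[
b_k(Q)=\min_{M\in\cA_k}|M-Q|_1,\qquad b_{\ge N}(Q)=\min_{M\in\cA_{\ge N}}|M-Q|_2 .
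\]

\subsection{Standard tools}

We use the following published results.

\emph{Grothendieck's inequality} \cite{Kri}. If $u_i,v_j$ are vectors of norm at most $1$, then $\sum_{ij}Y_{ij}\ip{u_i}{v_j}\le2|Y|_{\infty\to1}$.

\emph{Bernstein's inequality} \cite{BLM}. A sum of independent centered variables, each bounded in absolute value by $b$, with total variance at most $v$, exceeds $\sqrt{2vx}+bx/3$ with probability at most $e^{-x}$.

\emph{The strong law for $U$-statistics} \cite{Hoe}. If $V$ is symmetric and integrable, then $n^{-2}\sum_{i\ne j}V(x_i,x_j)\to\int V$ almost surely.

\emph{Clustering} \cite{JV}. Metric $k$-median, with centers among the data points, can be approximated within a factor $6$ in polynomial time. Euclidean $k$-means can be approximated within an absolute constant factor in polynomial time, for any $k$ and any dimension.

\emph{Convex optimization} \cite{GLS}. Programs \eqref{eq:sdp} and \eqref{eq:md} can be solved to additive accuracy $1$ in polynomial time by the ellipsoid method. For \eqref{eq:md}, note that $\cP_k$ is a polytope with a linear-programming description and $|\cdot|_{(k)}$ is the value of a semidefinite program. We write the proofs for exact minimizers. An error of $1$ in the objective adds $O(1)$ to $|\hM-Q|_2^2$ or $|\hM_k-Q|_1$, which the final bounds and the constant $600$ in \eqref{eq:select} absorb.

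\subsection{From graphons to matrices}

The next lemma accounts for the randomness of the latent positions. For bounded block models, estimates of this type appear in \cite{KTV,KV}.

\begin{lem}\label{lem:transfer}
Let $W$ be a normalized graphon.

(i) If $1\le k\le d$, then
\[
\E\,\frac{b_k(Q)}{nd}+\E\,\delta_1(Q/\rho,W_\rho)\le C\Bigl(\eps^{(1)}_k(W)+\sqrt{k/d}\Bigr).
\]

(ii) If $W\in L^2$, $\kappa\in[1/n,1]$, and $N=\lfloor\kappa n\rfloor$, then
\[
\E\,\frac{b_{\ge N}(Q)^2}{d^2}+\E\,\delta_2(Q/\rho,W_\rho)^2\le C\Bigl(\eps^{(2)}_{\ge\kappa}(W)^2+\frac{\|W\|_2^2}{\sqrt{\kappa n}}\Bigr).
\]
\end{lem}

\begin{proof}
Let $p=1$ in case (i) and $p=2$ in case (ii). Take any $\eta\le2\|W\|_p$ that exceeds the oracle error. Choose a block model $U$ in the relevant class, with weights $w_a>0$ and matrix $B$, and a coupling $\nu$ under which $U$ and $W$ are within $\eta$ in $L^p$. Truncate $B$ at $1/\rho$. Then $U$ and $W_\rho$ are within $\eta$ under $\nu$, and $\|U\|_p\le3\|W\|_p$.

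Draw the pairs $(x_i,z_i)$ independently from $\nu$, and set $M_{ij}=\rho B_{z_iz_j}$. Then
\begin{equation}\label{eq:MQ}
\frac{\E|M-Q|_p^p}{n^2\rho^p}\le\eta^p+\frac1n\sum_aw_aB_{aa}^p .
\end{equation}
The last term is at most $1/d$ in case (i), and at most $\|U\|_2^2/(\kappa n)$ in case (ii).

Next we bound the effect of changing the weights. Let $w',w''$ be probability vectors with $|w'_a-w_a|\le e_aw_a$ and $|w''_a-w_a|\le e_aw_a$. Let $(z,z')$ be a pair of labels with these laws such that $\Pr(z=z'=a)=q_a:=\min\{w'_a,w''_a\}$, and let $(y,y')$ be an independent copy. Since $|s-t|^p\le s^p+t^p$ for $s,t\ge0$,
\begin{equation}\label{eq:reweight}
\E|B_{zy}-B_{z'y'}|^p\le\sum_{a,b}B_{ab}^p\,(w'_aw'_b+w''_aw''_b-2q_aq_b)
\le4\sum_{a,b}w_aw_bB_{ab}^p\,e_a(1+e_b)=:\Gamma .
\end{equation}
The second step uses $w'_aw'_b-q_aq_b\le(w'_a-q_a)w'_b+w'_a(w'_b-q_b)$, the same bound for $w''$, and the symmetry of $B$. Let $\hat w$ be the empirical distribution of $z_1,\dots,z_n$. Taking $(w',w'')=(\hat w,w)$ gives $\delta_p(M/\rho,U)^p\le\Gamma$.

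In case (i), put $e_a=|\hat w_a/w_a-1|$, so that $\E e_a^2\le1/(nw_a)$. The Cauchy--Schwarz inequality and the bounds $B\le1/\rho$ and $\|U\|_1\le3$ give
\[
\E\Gamma\le4\sum_{a,b}B_{ab}\Bigl(w_b\sqrt{\frac{w_a}n}+\frac{\sqrt{w_aw_b}}n\Bigr)\le4\sqrt3\Bigl(\sqrt{\frac kd}+\frac k{n\sqrt\rho}\Bigr)\le8\sqrt{\frac{3k}d}.
\]
Since $M\in\cA_k$, the claim follows from \eqref{eq:MQ} and the triangle inequality, on letting $\eta$ decrease to the oracle error.

In case (ii), put $e_a=|\hat w_a/w_a-1|+1/(nw_a)$. Then $\E e_a^2\le4/(\kappa n)$, so $\E\Gamma\le24\|U\|_2^2/\sqrt{\kappa n}$. Choose integers $n_a\in\{\lfloor nw_a\rfloor,\lceil nw_a\rceil\}$ with sum $n$, and relabel as few vertices as possible so that class $a$ has size $n_a\ge N$. This turns $M$ into a matrix $M'\in\cA_{\ge N}$. Applying \eqref{eq:reweight} to the old and new labels of a uniformly random vertex gives $|M-M'|_2^2\le d^2\Gamma$. We conclude as before.
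\end{proof}

\section{Least squares estimation and its relaxation}\label{sec:L2}

This section proves the following strengthening of \eqref{eq:old}.

\begin{thm}\label{thm:L2}
Let $W$ be a normalized $L^2$ graphon and let $\kappa\in[1/n,1]$.

(i) The least squares algorithm and the relaxed least squares algorithm both satisfy
\[
\E\,\delta_2\Bigl(\frac1\rho\hW,W\Bigr)^2\le C\Bigl(\eps^{(2)}_{\ge\kappa}(W)^2+\frac1{\kappa d}+\frac{\|W\|_2^2}{\sqrt{\kappa n}}+\tail^{(2)}_\rho(W)^2\Bigr).
\]

(ii) If $\kappa\ge n^{-1/2}$ and $\log(e/\kappa)\le d\sqrt\kappa$, then for the least squares algorithm the term $1/(\kappa d)$ may be replaced by
\[
\frac{\|W\|_2\log(e/\kappa)}{d\sqrt\kappa}.
\]
\end{thm}

The obstacle is that a vertex of high degree contributes a long row and a long column to the noise. Averaging over the vertices of a class shrinks the row but may not shrink the column. We therefore direct each edge away from its endpoint of higher degree and write the noise as $L+L^{\mathsf T}$. Since the estimator is symmetric, we only have to control $L$. We first state the result for a fixed matrix $Q$.

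\begin{thm}\label{thm:L2-Q}
Let $Q\in[0,1]^{n\times n}$ be symmetric with zero diagonal, and let $1\le N\le n$.

(i) Both algorithms satisfy $\E|\hM-Q|_2^2\le C\bigl(b_{\ge N}(Q)^2+|Q|_1/N\bigr)$.

(ii) Let $k=n/N$ and $\ell=\log(ek)$. If $k\le2\sqrt n$, the least squares algorithm satisfies
\[
\E|\hM-Q|_2^2\le C\bigl(b_{\ge N}(Q)^2+|Q|_2\sqrt k\,\ell+k\ell^2\bigr).
\]
\end{thm}

Fix a minimizer $M^*$ in the definition of $b=b_{\ge N}(Q)$. It has the form $M^*=Q_z$ for a partition $z$ whose classes have size at least $N$. Hence its entries lie in $[0,1]$, $|M^*|_2\le|Q|_2$, and $\Pi_z\in\cK_N$.

Call a pair $(P,V)$ of $n\times n$ matrices \emph{admissible} if $P\in\cK_N$ and $M=P^{1/2}V$ is symmetric. For such a pair define $\cD\ge0$ by
\begin{equation}\label{eq:D}
\cD(Y)^2=|V-P^{1/2}Y|_2^2+|(I-P)^{1/2}Y|_2^2=|V|_2^2-2\ip MY+|Y|_2^2 .
\end{equation}
The map $J\colon Y\mapsto(P^{1/2}Y,(I-P)^{1/2}Y)$ is an isometry. Moreover, $\cD(Y)$ is the distance from $JY$ to $(V,0)$, and the adjoint of $J$ sends $(V,0)$ to $M$. Therefore
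\begin{equation}\label{eq:Dprops}
|M-Y|_2\le\cD(Y),\qquad|\cD(Y)-\cD(Y')|\le|Y-Y'|_2 .
\end{equation}
For a symmetric matrix $Y$, let $\Phi(Y)$ be the least number such that
\[
|\ip Y{M-M^*}|\le\Phi(Y)\,\cD(M^*)\quad\text{for all admissible pairs.}
\]
By \eqref{eq:Dprops} this number is finite, so $\Phi$ is a seminorm.

\begin{lem}\label{lem:Phi}
Let $A'$ be the adjacency matrix of any random graph on $[n]$ with independent edges, and let $Q'=\E A'$. Then $\E\,\Phi(A'-Q')^2\le456\,|Q'|_1/N$.
\end{lem}

\begin{proof}
We first bound $\Phi(L+L^{\mathsf T})$ for an arbitrary matrix $L$. Since $M^*=M^*\Pi_z$,
\[
M-M^*=P^{1/2}(V-P^{1/2}M^*)-(I-P)M^*\Pi_z .
\]
It follows that
\[
|\ip L{M-M^*}|\le|P^{1/2}L|_2\,|V-P^{1/2}M^*|_2+|L\Pi_z|_2\,|(I-P)^{1/2}M^*|_2 .
\]
The matrix $NP$ is the Gram matrix of vectors of norm at most $1$. By Grothendieck's inequality,
\[
|P^{1/2}L|_2^2=\ip{LL^{\mathsf T}}P\le\frac2N\max_{f\in\{\pm1\}^n}\|L^{\mathsf T}f\|^2 .
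\]
Because $M-M^*$ is symmetric, we obtain
\begin{equation}\label{eq:PhiL}
\Phi(L+L^{\mathsf T})^2\le4\Bigl(\frac2N\max_f\|L^{\mathsf T}f\|^2+|L\Pi_z|_2^2\Bigr).
\end{equation}

Let $A''$ be an independent copy of $A'$, let $\sigma$ be a symmetric matrix of independent random signs, and let $\circ$ denote the entrywise product. By Jensen's inequality and symmetry,
\[
\E\,\Phi(A'-Q')^2\le\E\,\Phi(\sigma\circ(A'-A''))^2\le4\,\E\,\Phi(\sigma\circ A')^2 .
\]
Condition on $A'$ and order the vertices by decreasing degree. Let $L_{ij}=\sigma_{ij}A'_{ij}$ if $i$ precedes $j$, and $L_{ij}=0$ otherwise, so that $\sigma\circ A'=L+L^{\mathsf T}$. Lemma~\ref{lem:signs} gives $\E_\sigma\max_f\|L^{\mathsf T}f\|^2\le14|A'|_1$. Also
\[
\E_\sigma|L\Pi_z|_2^2=\sum_{i,j}L_{ij}^2(\Pi_z)_{jj}\le\frac{|A'|_1}{2N}.
\]
By \eqref{eq:PhiL}, $\E_\sigma\Phi(\sigma\circ A')^2\le114|A'|_1/N$, and the lemma follows.
\end{proof}

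\begin{proof}[Proof of Theorem~\ref{thm:L2-Q}(i)]
Each algorithm yields an admissible pair with
\begin{equation}\label{eq:basic}
|V|_2^2-2\ip AM\le|M^*|_2^2-2\ip A{M^*}.
\end{equation}
For least squares, $\hM=A_\pi$ for some $\pi$, and we take $(P,V)=(\Pi_\pi,\hM)$. In this case $\cD(Y)=|\hM-Y|_2$. For an optimal solution of \eqref{eq:sdp}, the semidefinite constraint implies that the range of $M$ lies in that of $P$ and that $S\succeq MP^+M$, where $P^+$ is the pseudoinverse. We take $V=(P^+)^{1/2}M$, so that $|V|_2^2\le\tr S$. Then \eqref{eq:basic} holds because $(\Pi_z,M^*,(M^*)^2)$ is feasible.

By \eqref{eq:D}, \eqref{eq:basic}, and \eqref{eq:Dprops},
\[
\cD(Q)^2\le b^2+2\ip X{M-M^*}\le b^2+2\Phi(X)\bigl(\cD(Q)+b\bigr).
\]
Hence
\[
|M-Q|_2\le\cD(Q)\le b+2\Phi(X).
\]
Together with Lemma~\ref{lem:Phi}, this proves the claim for least squares.

It remains to analyze the rounding step of the relaxed algorithm. The matrix $M^*$ has at most $\lfloor n/N\rfloor$ distinct rows, so approximate $k$-means returns a partition $\pi$ with $|M-\Pi_\pi M|_2\le C|M-M^*|_2$. Since $M$ is symmetric, $|M-M_\pi|_2\le2|M-\Pi_\pi M|_2$. Taking the positive part does not increase the distance to $Q$. Thus $|\hM-Q|_2\le C(b+\Phi(X))$.
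\end{proof}

For part (ii), we use Lemma~\ref{lem:Phi} only on the large entries of $Q$, which carry little mass. The small entries are handled by counting.

\begin{proof}[Proof of Theorem~\ref{thm:L2-Q}(ii)]
Let $F=|Q|_2$, $\Delta=\hM-M^*$, $K=200$, and
\[
\tau=\frac{F+\sqrt k\,\ell}{N\sqrt k},\qquad \Xi=\tau n\ell=F\sqrt k\,\ell+k\ell^2 .
\]
Note that $\tau N\ge\ell$ and $F^2/(\tau N)\le F\sqrt k$. The definition of $\hM$ gives $|\hM-Q|_2^2\le b^2+2\ip X\Delta$, and hence
\begin{equation}\label{eq:basic2}
|\Delta|_2^2\le4b^2+4\ip X\Delta .
\end{equation}
Let $\cG$ be the set of pairs $(i,j)$ with $Q_{ij}\le\tau$ and $M^*_{ij}\le\tau$. We use a prime for the restriction of a matrix to $\cG$, and a double prime for its restriction to the complement. Put
\[
Y=\hM\wedge K\tau-M^*\wedge K\tau,\qquad H=(\hM-K\tau)_+ .
\]
Then $\Delta=Y+H$ on $\cG$, so $\ip X\Delta=\ip{X''}\Delta+\ip{X'}Y+\ip{X'}H$. We bound the three terms in turn.

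First, $\ip{X''}\Delta\le\frac1{32}|\Delta|_2^2+8\Phi(X'')^2$. We have $|Q''|_1\le\ip Q{Q+M^*}/\tau\le2F^2/\tau$, so Lemma~\ref{lem:Phi} gives $\E\,\Phi(X'')^2\le C\Xi$.

Second, $\hM$ is determined by a partition and the edge counts between its classes. Thus $Y$ lies in a deterministic family of at most $k^n(n^2+1)^{k^2}$ matrices. This number is at most $e^{Cn\ell}$, as one sees by treating $k\le n^{1/4}$ and $n^{1/4}<k\le2\sqrt n$ separately. For a fixed member $Y$ of the family, $\ip{X'}Y$ has variance at most $2\tau|Y|_2^2$ and summands bounded by $2K\tau$. Also $|Y|_2\le|\Delta|_2$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-n}$,
\[
\ip{X'}Y\le C\sqrt{\tau n\ell}\,|Y|_2+C\tau n\ell\le\tfrac1{32}|\Delta|_2^2+C\Xi .
\]

Third, $H$ is non-negative and constant on rectangles with both sides of size at least $N$. By Lemma~\ref{lem:rect}, with probability at least $1-4n^{-4}$,
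\[
\ip{X'}H\le\ip{Q'}H+\frac{12\ell}N|H|_1 .
\]
At a pair in $\cG$ with $H_{ij}>0$ we have $\Delta_{ij}\ge H_{ij}+(K-1)\tau$, so $\Delta_{ij}^2\ge4(K-1)\tau H_{ij}$. Thus $\ip{Q'}H\le|\Delta|_2^2/(4(K-1))$. Moreover,
\[
|H|_1\le\frac{|\hM|_2^2}{4K\tau}\le\frac{F^2+|\Delta|_2^2}{2K\tau}.
\]
Combining these bounds gives
\[
\ip{X'}H\le\Bigl(\frac1{4(K-1)}+\frac6K\Bigr)|\Delta|_2^2+\frac6KF\sqrt k\,\ell\le\tfrac1{16}|\Delta|_2^2+\Xi .
\]

On the intersection of the two events, \eqref{eq:basic2} now yields $|\Delta|_2^2\le C(b^2+\Phi(X'')^2+\Xi)$. On its complement we use $|\hM-Q|_2^2\le n^2$, which contributes $O(1)$ to the expectation. Since $\Xi\ge1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
We have
\[
\delta_2(\hW/\rho,W)\le|\hM-Q|_2/d+\delta_2(Q/\rho,W_\rho)+\tail^{(2)}_\rho(W).
\]
Apply Theorem~\ref{thm:L2-Q} conditionally on $Q$, and then Lemma~\ref{lem:transfer}(ii). We use $n/N\le2/\kappa$, $\E|Q|_1\le nd$, and $\E|Q|_2\le d\|W\|_2$. In part (ii), the hypothesis and the inequality $\|W\|_2\ge1$ show that $k\ell^2/d^2\le C\|W\|_2\log(e/\kappa)/(d\sqrt\kappa)$.
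\end{proof}

\section{Minimum distance estimation for general $L^1$ graphons}\label{sec:L1}

We now assume only that $W$ is integrable.

\begin{thm}\label{thm:L1}
Let $W$ be a normalized graphon and let $\hW$ be the output of the minimum distance algorithm.

(i) We have
\[
\E\,\delta_1\Bigl(\frac1\rho\hW,W\Bigr)\le C\min_{k\ge1}\Bigl(\eps^{(1)}_k(W)+\sqrt{\frac kd}\Bigr)+\tail^{(1)}_\rho(W).
\]

(ii) If $\rho=\rho_n\to0$ and $d\to\infty$, then almost surely $\delta_1(\hW/\rho,W)\to0$ and $\hat k=o(d)$.

(iii) Let $\theta=n^{-2}|A|_1\log(2+|A|_1/s_{\hat k})$. Under the hypotheses of (ii), almost surely
\[
\delta_p\Bigl(\frac1\rho(\hW\wedge\theta),W\Bigr)\to0
\]
for every $p\in[1,\infty)$ such that $W\in L^p$.
\end{thm}

The norm $|\cdot|_{(k)}$ is chosen to have two properties. The first is that both misspecification and noise are small in it. Indeed, the definition and Grothendieck's inequality give
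\begin{equation}\label{eq:weak}
|Y|_{(k)}\le|Y|_1,\qquad|Y|_{(k)}\le2\sqrt k\,|Y|_{\infty\to1}.
\end{equation}
The second is that it controls the $L^1$ norm after multiplication by a member of $\cP_k$. Note that $\Pi_\pi\in\cP_k$ whenever $\pi$ has at most $k$ classes.

\begin{lem}\label{lem:smooth}
If $P\in\cP_k$, then $|PY|_1\le|Y|_{(k)}$ and $|YP^{\mathsf T}|_1\le|Y|_{(k)}$ for every matrix $Y$.
\end{lem}

\begin{proof}
Choose $S\in\{\pm1\}^{n\times n}$ with $|PY|_1=\ip{PY}S=\ip Y{P^{\mathsf T}S}$. The entries of $P^{\mathsf T}S$ lie in $[-1,1]$, because the columns of $P$ sum to $1$. Let $y_i=\max_lP_{il}$, and define vectors indexed by $\{i:y_i>0\}$ by
\[
u_l=k^{1/4}\bigl(P_{il}/\sqrt{y_i}\bigr)_i,\qquad v_j=k^{-1/4}\bigl(\sqrt{y_i}\,S_{ij}\bigr)_i .
\]
Then $(P^{\mathsf T}S)_{lj}=\ip{u_l}{v_j}$. Moreover, $\|u_l\|^2\le\sqrt k\sum_iP_{il}=\sqrt k$ and $\|v_j\|^2=k^{-1/2}\sum_iy_i\le\sqrt k$. Hence $P^{\mathsf T}S\in\cT_k$, which proves the first bound. The second follows because $\cT_k$ is closed under transposition.
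\end{proof}

These two properties give the following guarantee for a fixed matrix $Q$.

\begin{thm}\label{thm:L1-Q}
Let $Q\in[0,1]^{n\times n}$ be symmetric with zero diagonal. For every outcome $A$ and every $k\in[n]$,
\begin{equation}\label{eq:fixedk}
|\hM_k-Q|_1\le522\bigl(b_k(Q)+\sqrt k\,|X|_{\infty\to1}\bigr).
\end{equation}
With probability at least $1-e^{-n}$, for all $k\in[n]$,
\begin{equation}\label{eq:adaptive}
|\hM-Q|_1+s_{\hat k}\le C\bigl(b_k(Q)+s_k\bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $M\in\cA_k$ attain $b_k(Q)$, and let $P_*\in\cP_k$ be the averaging matrix of its partition. Thus $M=P_*M=MP_*^{\mathsf T}$. Put $\eta=|A-M|_{(k)}$. By Lemma~\ref{lem:smooth} and \eqref{eq:weak},
\[
|(I-P)(A-M)|_{(k)}\le2\eta\quad\text{for all }P\in\cP_k .
\]
Since $(I-P_*)A=(I-P_*)(A-M)$, the minimizer in \eqref{eq:md} satisfies $|(I-\widehat P)A|_{(k)}\le2\eta$. Hence $|(I-\widehat P)M|_{(k)}\le4\eta$. Using Lemma~\ref{lem:smooth} twice more, we get
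\begin{equation}\label{eq:5eta}
|\widehat PA-M|_1\le|\widehat P(A-M)|_1+|(I-\widehat P)MP_*^{\mathsf T}|_1\le5\eta .
\end{equation}

We turn to the rounding step. In each class of $M$, choose as center the row of $\widehat PA$ that is closest to the common row of $M$. This gives a $k$-median solution of cost at most $10\eta$, so the algorithm finds one of cost at most $60\eta$. Let $\pi$ be its partition, and let $Z$ be the matrix whose $i$th row is the center assigned to $i$. Then $\Pi_\pi Z=Z$ and $|M-Z|_1\le65\eta$. Therefore $|M-\Pi_\pi M|_1\le130\eta$, and by symmetry $|M-M_\pi|_1\le260\eta$. Lemma~\ref{lem:smooth} also gives $|A_\pi-M_\pi|_1\le\eta$. Thus $|\hM_k-M|_1\le261\eta$. By \eqref{eq:weak} we have $\eta\le b_k(Q)+2\sqrt k\,|X|_{\infty\to1}$, and \eqref{eq:fixedk} follows.

By Lemma~\ref{lem:cut}, with probability at least $1-e^{-n}$ we have $|\hM_k-Q|_1\le\beta_k+s_k$ for all $k$, where $\beta_k=600\,b_k(Q)$. The sequence $\beta_k$ is non-increasing and $s_k$ is increasing, so $|\hM_j-\hM_k|_1\le2\beta_k+2s_j$ for $j\ge k$. Hence for every $k$,
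\[
2s_{\hat k}\le\Psi(\hat k)\le\Psi(k)\le2\beta_k+2s_k .
\]
If $k\le\hat k$, then $|\hM-Q|_1\le\beta_k+s_{\hat k}\le2\beta_k+s_k$. If $k>\hat k$, then $|\hM-\hM_k|_1\le\Psi(\hat k)+2s_k$, so $|\hM-Q|_1\le3\beta_k+5s_k$. This proves \eqref{eq:adaptive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
(i) The left side is at most $2$, so we may assume $k\le d$. We have
\[
\delta_1(\hW/\rho,W)\le\frac{|\hM-Q|_1}{nd}+\delta_1(Q/\rho,W_\rho)+\tail^{(1)}_\rho(W).
\]
Since $\E|A|_1\le nd$, we have $\E s_k\le Cn\sqrt{kd}$. The event on which \eqref{eq:adaptive} fails contributes at most $n^2e^{-n}\le1$ to $\E|\hM-Q|_1$. Now apply Lemma~\ref{lem:transfer}(i).

(ii) Suppose $W\in L^p$, and let $\eta>0$. Choose a graphon $U$ that is a step function for a finite partition of $\Omega$, with $k$ classes say, such that $\|W-U\|_p\le\eta$. Let $M_{ij}=\rho U(x_i,x_j)$. For large $n$ we have $\rho U\le1$, so $|M_{ij}-Q_{ij}|\le\rho|U-W|(x_i,x_j)$ for $i\ne j$. By the strong law for $U$-statistics, almost surely
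\[
\limsup_n\,\rho^{-1}n^{-2/p}|M-Q|_p\le\eta .
\]
Also $\delta_p(M/\rho,U)\to0$, because the class frequencies converge. Since $\eta$ is arbitrary,
\begin{equation}\label{eq:Qconv}
\delta_p(Q/\rho,W)\to0\quad\text{almost surely.}
\end{equation}
With $p=1$, we also get $|Q|_1\sim nd$ and $\lim_k\limsup_nb_k(Q)/(nd)=0$.

By the Borel--Cantelli lemma, the event of Lemma~\ref{lem:cut} holds for all large $n$, and with it \eqref{eq:adaptive}. Hence $|A|_1\sim nd$, and $s_k$ is of order $n\sqrt{kd}$ uniformly in $k$. Letting first $n\to\infty$ and then $k\to\infty$ in \eqref{eq:adaptive} gives
\begin{equation}\label{eq:small}
|\hM-Q|_1+s_{\hat k}=o(nd).
\end{equation}
Together with \eqref{eq:Qconv}, this proves (ii).

(iii) Write $\hM=A_\pi$ and $\gamma=s_{\hat k}/|A|_1$. By \eqref{eq:small}, $\gamma\to0$ and $\theta/\rho\to\infty$. By Lemmas~\ref{lem:smooth} and~\ref{lem:cut} and \eqref{eq:weak}, $|X_\pi|_1\le\gamma|A|_1$ for large $n$. Fix an integer $t\ge1$ and let $Q^t=Q\wedge t\rho$. Then
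\[
|\hM\wedge\theta-Q|_p\le|A_\pi\wedge\theta-Q_\pi\wedge\theta|_p+|Q_\pi\wedge\theta-(Q^t)_\pi|_p+|(Q^t)_\pi-Q^t|_p+|Q^t-Q|_p .
\]
The $p$th power of the first term is at most $\theta^{p-1}\gamma|A|_1$. This is $o(n^2\rho^p)$, since $\gamma\log^{p-1}(2+1/\gamma)\to0$. Once $\theta\ge t\rho$, we have $(Q^t)_\pi\le Q_\pi\wedge\theta\le Q_\pi$, so the second term is at most the fourth. For the third term, note that $\hM\wedge t\rho$ is constant on the blocks of $\pi$. Therefore
\[
|(Q^t)_\pi-Q^t|_p^p\le2(t\rho)^{p-1}|\hM\wedge t\rho-Q^t|_1\le2(t\rho)^{p-1}|\hM-Q|_1=o(n^2\rho^p).
\]
Applying the strong law to the fourth term, we conclude that
\[
\limsup_n\,\rho^{-1}n^{-2/p}|\hM\wedge\theta-Q|_p\le2\|(W-t)_+\|_p .
\]
Let $t\to\infty$ and use \eqref{eq:Qconv}. A single null set serves for all $p$: it suffices to treat a countable set of exponents cofinal in $\{p:W\in L^p\}$, since $\delta_p$ increases with $p$.
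\end{proof}

\begin{rem}
The proof of (ii) and (iii) is unchanged if the indices in \eqref{eq:select} are restricted to $j,k\le\bar k_n$, for any sequence $\bar k_n\to\infty$. The number of blocks can thus be made to grow as slowly as one likes.
\end{rem}

\section{Minimax lower bounds}\label{sec:lower}

In the following theorem, the infima are over all estimators $\widetilde W$, which may depend on $\rho$ and on the parameters of the class. All graphons in the suprema are normalized and satisfy $\rho W\le1$, so their tail terms vanish.

\begin{thm}\label{thm:lower}
There are absolute constants $c,\kappa_0>0$ with the following properties.

(i) If $k\ge2$ and $\rho\le1/2$, then
\[
\inf_{\widetilde W}\sup_{W\in\cB_k}\E\,\delta_1(\widetilde W,W)\ge c\min\bigl\{1,\sqrt{k/d}\bigr\}.
\]

(ii) If $1/n\le\kappa\le\kappa_0$, $2\le R\le\kappa^{-1/2}$, and $\rho R\le\sqrt\kappa$, then
\[
\inf_{\widetilde W}\sup_{W\in\cB_{\ge\kappa},\ \|W\|_2\le R}\E\,\delta_2(\widetilde W,W)^2\ge c\Bigl(\min\Bigl\{1,\frac R{d\sqrt\kappa}\Bigr\}+\frac{R^2}{\sqrt{\kappa n}}\Bigr).
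\]
\end{thm}

Part (i) matches Theorem~\ref{thm:L1}(i). When $R\le d\sqrt\kappa$, part (ii) matches Theorem~\ref{thm:L2}(i) for $R=\kappa^{-1/2}$. For general $R$ it matches Theorem~\ref{thm:L2}(ii), in the range where that applies, up to the factor $\log(e/\kappa)$.

We use two standard facts \cite{Tsy}. Suppose that $L$ graphons have pairwise distances at least $2s$. If their laws have Kullback--Leibler divergence at most $I$ from a common law, then by Fano's inequality every estimator has error at least $s$, for one of them, with probability at least $1-(I+\log2)/\log L$. If $L=2$ and the divergence between the two laws is at most $1/4$, the same conclusion holds with probability $1/4$, by Le Cam's method.

The difficulty is to bound $\delta_p$ from below, since a coupling may permute the classes. We attach tags to the classes so that only a few permutations need to be considered.

Let $m$ be a large even integer and let $r=2\lceil5\log m\rceil$. There are at least $2^r/(r+1)$ words of weight $r/2$ in $\{0,1\}^r$, and a Hamming ball of radius $r/4$ contains at most $2^re^{-r/8}$ words. A greedy choice therefore gives words $u_1,\dots,u_m$ of weight $r/2$ at mutual distance at least $r/4$. Put $u_0=0$.

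Fix $\alpha\le1/100$, $\beta\ge0$, and $t>0$. A \emph{tagged block model} has $r$ classes called tags, each of measure $(1-\alpha)/r$, and its other classes are divided into $m$ groups. Let $a(x)\in[m]$ be the group of the class $x$, with $a(x)=0$ for tags. We require that
\[
W(x,y)=\beta+t\,u_{a(x)}(y)\quad\text{for every class $x$ and every tag }y\in[r].
\]

\begin{lem}\label{lem:tags}
There is a set $\cF$ of permutations of $\{0,\dots,m\}$, with $\log|\cF|=o(m)$, that has the following property. For any two tagged block models $W,W'$ with the same $\alpha,\beta,t$, and any coupling $\nu$, some $f\in\cF$ satisfies
\[
\int|W(x,y)-W'(x',y')|^p\,d\nu(x,x')\,d\nu(y,y')\ge\frac{t^p}{10}\,\nu\{a(x')\ne f(a(x))\}.
\]
\end{lem}

\begin{proof}
For tags $y,y'$, let $\mu_{yy'}$ be $\nu(y,y')$ rounded down to a multiple of $1/(100r^2)$. The entries of $\mu$ sum to at least $1-2\alpha-0.01\ge0.97$, and its row and column sums are at most $1/r$. So any $r/4$ rows, or any $r/4$ columns, carry mass at least $0.22$. Let
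\[
\phi(a,a')=\sum_{y,y'}\mu_{yy'}|u_a(y)-u_{a'}(y')| .
\]
If $a_1\ne a_2$, then $\phi(a_1,a')+\phi(a_2,a')\ge0.22$, and the same holds in the second argument. Thus the pairs with $\phi<1/10$ form a partial matching. Extend it to a permutation $f$ that depends only on $\mu$. There are at most $(100r^2+1)^{r^2}$ possible matrices $\mu$. Whenever $a(x')\ne f(a(x))$, the integral over $(y,y')$ is at least $t^p\phi(a(x),a(x'))\ge t^p/10$.
\end{proof}

Let $\Theta$ be the set of vectors in $\{0,1\}^m$ of weight $m/2$. For $\theta,\theta'\in\Theta$ and $f\in\cF$, let $\dis_f(\theta,\theta')$ be the number of $a\in[m]$ with $f(a)\ne0$ and $\theta'_{f(a)}\ne\theta_a$.

\begin{lem}\label{lem:fano}
Let $(W_\theta)_{\theta\in\Theta}$ be graphons with
\[
\delta_p(W_\theta,W_{\theta'})^p\ge\frac sm\min_{f\in\cF}\dis_f(\theta,\theta'),
\]
where $p\in\{1,2\}$. Suppose that their random graphs have divergence at most $m/10$ from a common law. If $m$ is large enough, then $\max_\theta\E\,\delta_p(\widetilde W,W_\theta)^p\ge cs$ for every estimator.
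\end{lem}

\begin{proof}
For fixed $\theta$ and $f$, at most $2\sum_{i\le m/10}\binom mi\le2e^{0.33m}$ vectors $\theta'$ have $\dis_f(\theta,\theta')\le m/10$. For large $m$ we have $|\Theta|\ge e^{0.69m}$, and $|\cF|=e^{o(m)}$. A greedy choice thus gives $e^{m/3}$ graphons with pairwise $\delta_p^p\ge s/10$. Now apply Fano's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Suppose first that $k$ exceeds a large absolute constant. Choose an even $m\in[k/4,k/2]$, so that $m+r\le k$. Set
\[
\alpha=\frac\rho{100},\qquad t=\frac1{2\rho},\qquad\eps^2=\min\Bigl\{\frac14,\frac md\Bigr\}.
\]
In $W_\theta$, group $a$ is a single class of measure $(1+\eps(2\theta_a-1))\alpha/m$, and $W_\theta=\beta$ between any two classes that are not tags. Taking $\beta=1-t\alpha(1-\alpha)$ makes $W_\theta$ normalized, and $\rho W_\theta\le1$.

Changing $\eps$ changes only the law of the latent classes. Hence the divergence from the model with $\eps=0$ is at most $n$ times the $\chi^2$ divergence between the class weights, which is $n\alpha\eps^2\le m/100$.

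For any coupling $\nu$ and any permutation $f$, the probability $\nu\{a(x')\ne f(a(x))\}$ is at least the total variation distance between the laws of $a(x')$ and $f(a(x))$. That distance is at least $(\alpha\eps/m)\dis_f(\theta,\theta')$. By Lemma~\ref{lem:tags}, Lemma~\ref{lem:fano} applies with $s=t\alpha\eps/10=\eps/2000$.

For bounded $k$, compare the constant graphon $1$ with the graphon $1+\eps\sigma\sigma'$ on $\{\pm1\}$, where $\eps^2=1/(8d)$. Their $\delta_1$ distance is $\eps$. By Lemma~\ref{lem:KL}, with $\lambda\le2\rho\eps^2$, their divergence is at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
It suffices to prove the bound for each of the two terms separately.

For the first term, choose an even $m$ between $1/(800\kappa)$ and $1/(400\kappa)$, and set
\[
\alpha=\frac1{100},\qquad t=1,\qquad h=\frac R{4\sqrt\kappa},\qquad\eps^2=\min\Bigl\{1,\frac1{320\,h\kappa d}\Bigr\}.
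\]
Group $a$ consists of two classes $(a,\pm1)$, each of measure $\alpha/(2m)\ge\kappa$. Let $W_\theta=\beta$ between different groups, and let
\[
W_\theta\bigl((a,\sigma),(a,\sigma')\bigr)=\beta+h(1+\eps\theta_a\sigma\sigma').
\]
We have $\|W_\theta-\beta\|_1=\alpha(1-\alpha)+h\alpha^2/m\le0.03$, so one value $\beta\le1$ normalizes all the $W_\theta$. Also $\|W_\theta\|_2\le1.1+2h\alpha/\sqrt m\le R$. For small $\kappa_0$ the tags have measure at least $\kappa$ and $h\ge1$, so $\rho W_\theta\le3\rho h\le3/4$.

We compare each $W_\theta$ with the model in which $\eps=0$. Revealing the tag or group of each vertex can only increase the divergence. Given this information, the two models differ only inside the groups, which are independent. Each group has a binomial number of vertices with mean $\bar n=\alpha n/m\in[4\kappa n,8\kappa n]$. Apply Lemma~\ref{lem:KL} with $q=\rho(\beta+h)\in[\rho h,1/2]$ and $\xi=\rho h\eps$. Then $\lambda\le2\rho h\eps^2$, so $\lambda\bar n\le1/20$, and the total divergence is at most $m/10$.

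Given a coupling $\nu$ of $W_\theta$ and $W_{\theta'}$, take $f$ from Lemma~\ref{lem:tags}. For each $a$ counted by $\dis_f(\theta,\theta')$, consider the event $E_a=\{a(x)=a,\ a(x')=f(a)\}$. If $\nu(E_a)\le\alpha/(2m)$, then $a$ contributes at least $\alpha/(2m)$ to the probability in Lemma~\ref{lem:tags}. Otherwise $a$ contributes at least $h^2\eps^2\alpha^2/(4m^2)$ to the squared distance, since the two graphons differ by $h\eps$ on $E_a\times E_a$. One of these alternatives holds for at least half of the indices $a$. Thus Lemma~\ref{lem:fano} applies with
\[
s=\min\Bigl\{\frac\alpha{40},\frac{h^2\eps^2\alpha^2}{8m}\Bigr\}\ge c\min\Bigl\{1,\frac R{d\sqrt\kappa}\Bigr\}.
\]

For the second term, let $h=R/(16\sqrt\kappa)$. Consider four classes with measures
\[
2\kappa(1+\eps),\qquad2\kappa(1-2\eps),\qquad2\kappa(1+\eps),\qquad1-6\kappa .
\]
Let $W$ equal $\beta$, $\beta+h$, and $\beta+2h$ between the last class and the first, second, and third, respectively, and $\beta$ elsewhere. Then $\|W-\beta\|_1=12\kappa h(1-6\kappa)\le3/4$ does not depend on $\eps$, and we choose $\beta$ to normalize $W$. For $0\le\eps\le1/10$, all classes have measure at least $\kappa$, $\|W\|_2\le1+R/\sqrt8\le R$, and $\rho W\le1$.

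Compare $\eps=0$ with $\eps=1/(10\sqrt{\kappa n})$. The divergence is at most $12\kappa n\eps^2\le1/4$. The two sets on which $W=\beta+h$ differ in measure by at least $4\kappa\eps$, and distinct values of $W$ differ by at least $h$. So the squared $\delta_2$ distance is at least $4\kappa\eps h^2=R^2/(640\sqrt{\kappa n})$, and Le Cam's method completes the proof.
\end{proof}

\section{H\"older-continuous and power-law graphons}\label{sec:examples}

Suppose that $\eps^{(2)}_{\ge\kappa}(W)=O(\kappa^{\alpha'})$ for some $\alpha'>0$. This is shown in \cite[Section~6]{BCCG} for H\"older-continuous graphons over Euclidean spaces, under a moment condition. The bound \eqref{eq:old} then gives the rate $(\log d/d)^{\alpha'/(4\alpha'+2)}$, plus the tail term. If we take $\kappa=\max\{d^{-1/(2\alpha'+1)},n^{-1/(4\alpha'+1)}\}$ in Theorem~\ref{thm:L2}(i), we obtain, in polynomial time,
\[
\E\,\delta_2(\hW/\rho,W)=O\bigl(d^{-\alpha'/(2\alpha'+1)}+n^{-\alpha'/(4\alpha'+1)}+\tail^{(2)}_\rho(W)\bigr).
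\]
The exponent of $d$ is doubled.

Next let $g(x)=(1-\alpha)x^{-\alpha}$ on $(0,1]$, where $0<\alpha<1$. Let $W$ be one of the power-law graphons $g(x)g(y)$ and $(g(x)+g(y))/2$ of \cite[Section~7]{BCCG}. These are not square-integrable when $\alpha\ge1/2$. Theorem~\ref{thm:L1} allows blocks of any size, so we may partition $(0,1]$ at the points $t_j=(j/k)^{2/(1-\alpha)}$.

Let $\bar g$ be obtained by averaging $g$ over these intervals. The first interval contributes at most $2t_1^{1-\alpha}=2k^{-2}$ to $\|g-\bar g\|_1$. For $j\ge1$, the interval $[t_j,t_{j+1}]$ has length $O(t_j/j)$ and $|g'|\le t_j^{-1-\alpha}$ on it, so it contributes $O(t_j^{1-\alpha}/j^2)=O(k^{-2})$. Hence $\eps^{(1)}_k(W)=O(1/k)$. Taking $k=\lceil d^{1/3}\rceil$ shows that, for every $\alpha$ and without knowing it, the minimum distance algorithm achieves
\[
\E\,\delta_1(\hW/\rho,W)=O(d^{-1/3})+\tail^{(1)}_\rho(W).
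\]

\appendix

\section{Concentration bounds}\label{sec:conc}

The first lemma is the reason that high degrees do no harm in Section~\ref{sec:L2}. A column of large variance depends on only a few of the signs $f_i$.

\begin{lem}\label{lem:signs}
Let $A$ be the adjacency matrix of a fixed graph with degrees $D_1\ge\dots\ge D_n$. Let $L_{ij}=\sigma_{ij}A_{ij}$ for $i<j$ and $L_{ij}=0$ otherwise, where the $\sigma_{ij}$ are independent random signs. Then
\[
\E\max_{f\in\{\pm1\}^n}\|L^{\mathsf T}f\|^2\le14|A|_1 .
\]
\end{lem}

\begin{proof}
For fixed $f$, the coordinates $Z_j(f)=\sum_{i<j}f_i\sigma_{ij}A_{ij}$ are independent, and $Z_j(f)$ is a sum of at most $D_j$ independent signs. If $D\ge D_j$ is positive and $g$ is a standard Gaussian, then
\[
\E\,e^{Z_j^2/(4D)}=\E\,e^{gZ_j/\sqrt{2D}}\le\E\,e^{g^2/4}=\sqrt2 .
\]
Let $I_s=\{j\in[n]:2^s\le j<2^{s+1}\}$. The variables $Z_j(f)$ with $j\in I_s$ depend on fewer than $2^{s+1}$ coordinates of $f$. Taking $D=D_{2^s}$ and using Jensen's inequality gives
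\[
\E\max_f\sum_{j\in I_s}Z_j(f)^2\le4D_{2^s}\log\Bigl(2^{2^{s+1}}(\sqrt2)^{2^s}\Bigr)\le7\cdot2^sD_{2^s},
\]
which is also true, trivially, when $D_{2^s}=0$. Since the degrees decrease, $\sum_s2^sD_{2^s}\le2\sum_jD_j=2|A|_1$.
\end{proof}

In the next two lemmas, $A$ is the adjacency matrix of a random graph with independent edges, $Q=\E A$, and $X=A-Q$. We write $Y(S,T)=\sum_{i\in S,j\in T}Y_{ij}$.

\begin{lem}\label{lem:rect}
Let $1\le N\le n$ and $\ell=\log(en/N)$. With probability at least $1-4n^{-4}$, all sets $S,T\subseteq[n]$ of size at least $N$ satisfy
\[
X(S,T)\le Q(S,T)+\frac{12\ell}N|S||T| .
\]
\end{lem}

\begin{proof}
Write $A(S,T)=\sum_{i<j}c_{ij}A_{ij}$ with $c_{ij}\in\{0,1,2\}$. Since $e^{c/2}-1\le c$ on $[0,2]$, we have $\E\,e^{A(S,T)/2}\le e^{Q(S,T)}$. Thus $A(S,T)>2Q(S,T)+6\ell(|S|+|T|)$ with probability at most $e^{-3\ell(|S|+|T|)}$. There are at most $e^{\ell s}$ sets of size $s\ge N$, and $e^{\ell N}\ge n$. So the total failure probability is at most $(\sum_{s\ge N}e^{-2\ell s})^2\le4n^{-4}$. Finally, $|S|+|T|\le2|S||T|/N$.
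\end{proof}

The following is a data-dependent form of a standard bound; compare \cite{GV} and \cite[Appendix~B]{BCCG}.

\begin{lem}\label{lem:cut}
With probability at least $1-e^{-n}$,
\[
\bigl||A|_1-|Q|_1\bigr|\le|X|_{\infty\to1}\le\sqrt{12n|Q|_1}+2n\le5\sqrt{n|A|_1}+16n .
\]
\end{lem}

\begin{proof}
The first inequality follows by taking $f$ and $g$ constant. For fixed $f$ and $g$, the sum $f^{\mathsf T}Xg$ has variance at most $2|Q|_1$ and summands bounded by $2$. Bernstein's inequality with $x=3n$ and a union bound over the $4^n$ pairs give the second inequality. These two imply $|Q|_1\le|A|_1+|Q|_1/2+8n$. Hence $|Q|_1\le2|A|_1+16n$, which gives the third.
\end{proof}

Our last lemma is a version of the second moment computation in \cite{MNS}.

\begin{lem}\label{lem:KL}
Let $0<\xi\le\min\{q,1-q\}$ and $\lambda=\xi^2/(q(1-q))$. Give $j$ vertices independent random signs $\sigma_i$, and join $i$ and $l$ with probability $q+\xi\sigma_i\sigma_l$. Let $\KL_j$ be the divergence of this graph from the Erd\H{o}s--R\'enyi graph of density $q$. Then $\KL_j\le\lambda j$ whenever $\lambda j\le1/2$. If $J$ is binomial with mean $\bar n\ge4$ and $\lambda\bar n\le1/8$, then $\E\KL_J\le2\lambda\bar n$.
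\end{lem}

\begin{proof}
The divergence is at most the logarithm of the second moment of the likelihood ratio. Since $\lambda\le1$, this gives
\[
\KL_j\le\log\E\prod_{i<l}(1+\lambda\sigma_i\sigma_l)\le\log\E\exp\Bigl(\frac\lambda2\Bigl(\sum_i\sigma_i\Bigr)^2\Bigr).
\]
The right side is always at most $\lambda j^2/2$. If $\lambda j\le1/2$, the Gaussian identity used in Lemma~\ref{lem:signs} bounds it by $-\frac12\log(1-\lambda j)\le\lambda j$. For $j>1/(2\lambda)$ we have $j^2/2\le4e^{j/2}\le4e^{j-1/(4\lambda)}$. Hence for all $j$,
\[
\KL_j\le\lambda j+4\lambda e^{j-1/(4\lambda)} .
\]
Since $\E e^J\le e^{2\bar n}\le e^{1/(4\lambda)}$, we conclude that $\E\KL_J\le\lambda\bar n+4\lambda\le2\lambda\bar n$.
\end{proof}

\end{document}
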